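\documentclass[12pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\oh}{\mathrm o}
\newcommand{\Oh}{\mathrm O}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\renewcommand{\a}{\alpha}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\convdistr}{\xrightarrow{\:\scriptscriptstyle\mathcal D\:}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The longest gap between power-rate arrivals]{A short proof of the limit
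law for the longest gap between power-rate arrivals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Asmussen, Ivanovs and Segers found the joint limit law of the length and the
position of the longest gap in a Poisson process with rate
$\lambda_1t^{\a-1}$, $0<\a<1$, and the Poisson limit of the point process of
all long gaps. We give a short proof of both results. It consists of an exact
formula for the factorial moments of the long gaps and dominated convergence.
The same argument covers regularly varying rates, under a milder condition on
the slowly varying factor than the original one.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

Consider a Poisson process $\mathcal N$ on $(0,\infty)$ with rate $\lambda_t$
and finite mean function $\Lambda(t)=\int_0^t\lambda_s\,\D s$. Write
$T_1<T_2<\cdots$ for its epochs, put $T_0=0$, and call $R_i=T_i-T_{i-1}$ the
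gap ending at $T_i$. The longest gap completed by time $t$ and the time at
which it ends are
\[
  L_t=\max\{R_i:T_i\le t\},\qquad \sigma_t=\min\{T_i:R_i=L_t\}.
\]
Their values on the event $\{T_1>t\}$, whose probability will tend to zero,
are immaterial.

For a constant rate $\lambda$, the limit of $\lambda L_t-\log(\lambda t)$ is a
Gumbel variable $G$, with $\Prob(G\le x)=\exp(-\e^{-x})$. Rates with a trend
were studied in~\cite{AIRN}, where the question is how long one waits for a
gap of a given length. The typical size and position of the longest gap under
a decreasing power rate were then determined by Asmussen, Ivanovs and
Segers~\cite[Thms.\ 1.1 and 1.2]{AIS} in the following two theorems.
Throughout, $\kappa=\a(1-\a)$, and limits are for $t\to\infty$.

\begin{theorem}\label{thm:main}
Suppose that $\lambda_t=\lambda_1t^{\a-1}$, where $\lambda_1>0$ and $0<\a<1$,
and put $b_t=\a\log t-\log\log t-\log(\kappa/\lambda_1)$. Then
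\[
  \Bigl(\lambda_tL_t-b_t,\ \frac{t-\sigma_t}{t}\log t\Bigr)
  \convdistr (G,E_\kappa),
\]
where $E_\kappa$ is exponential with rate $\kappa$ and independent of the
Gumbel variable $G$.
\end{theorem}

The second theorem describes all the long gaps at once. Its state space is
$(-\infty,\infty]^2$, and point measures on this space carry the vague
topology. A \emph{rectangle} is a set $(x,x']\times(z,z']$ with $x,z\in\R$ and
$x',z'\le\infty$. It is a \emph{quadrant} if $x'=z'=\infty$.

\begin{theorem}\label{thm:pp}
In the setting of Theorem~\ref{thm:main}, let $\xi_t=\sum_{i\ge1}\delta_{P_i}$,
where
\[
  P_i=(X_i,Z_i)=\Bigl(\lambda_tR_i-b_t,\ \frac{t-T_i}{t}\log t\Bigr).
\]
Then $\xi_t$ converges in distribution to the Poisson process $\xi$ with
intensity measure $\mu(\D x,\D z)=\kappa\e^{-x-\kappa z}\,\D x\,\D z$. Also,
$\Prob(\xi_t(A)=0)\to\e^{-\mu(A)}$ for every finite union $A$ of rectangles.
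\end{theorem}

Theorem~\ref{thm:main} is a consequence of the last assertion. Fix $z>0$, put
$p=\e^{-\kappa z}$, and let
\[
  M_1=\max\{X_i:0<Z_i\le z\},\qquad M_2=\max\{X_i:Z_i>z\},
\]
with $\max\varnothing=-\infty$. The event $\{M_1\le x_1,\,M_2\le x_2\}$ says
that two disjoint rectangles are empty, so its probability tends to
$\exp\{-(1-p)\e^{-x_1}\}\exp\{-p\e^{-x_2}\}$. This is the distribution function
of two independent variables with densities. Hence
\begin{align*}
  &\Prob\Bigl(\lambda_tL_t-b_t\le x,\ \frac{t-\sigma_t}{t}\log t>z\Bigr)
  =\Prob(M_1\le M_2\le x)+\oh(1)\\
  &\qquad\to\int_{-\infty}^x\exp\{-(1-p)\e^{-y}\}\,p\e^{-y}\exp\{-p\e^{-y}\}\,\D y
  =\exp(-\e^{-x})\,\e^{-\kappa z}
\end{align*}
for all $x\in\R$ and $z>0$, which is Theorem~\ref{thm:main}.

The proof of Theorem~\ref{thm:pp} in~\cite{AIS}, the only one we know of,
labels the gaps by their index $i$. The $R_i$ are dependent and not
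exponential, so they are replaced by weighted independent exponentials. That
route needs an earlier limit theorem for maxima of such variables, a point
process version of it, the law of the iterated logarithm, a lemma matching the
points of the two processes, a truncation lemma, and a final comparison of
enlarged and narrowed sets.

We label each gap by the time at which it ends, and then no approximating
process is needed. An epoch $s$ ends a gap longer than $r$ when the window
$[s-r,s)$ is empty. Different gaps have disjoint windows, and a Poisson process
is independent on disjoint sets. The factorial moments of $\xi_t$ are therefore
integrals of products of one explicit function. Section~\ref{sec:mean} finds
the limit of this function, and Section~\ref{sec:poisson} concludes by
inclusion--exclusion. The two sections quote only Mecke's formula and the
characterization of weak convergence by Laplace functionals.
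Section~\ref{sec:rv}, which is not needed for the theorems above, extends them
to regularly varying rates.

\begin{remark}
The tools are classical; our contribution is to show that they give the
theorems of~\cite{AIS} directly. Inclusion--exclusion for large spacings was
used by Stevens~\cite{Stevens} for uniform points on a circle. The expected
number of long gaps of an inhomogeneous Poisson process is computed by the
one-point Mecke formula in~\cite[Sec.\ 3]{AIRN}. Factorial moments are applied
to large nearest neighbour balls in~\cite{GHW}, following earlier work of
Henze. There the balls may overlap, and most of the proof deals with this
possibility, which does not arise for gaps. Maximal spacings of non-uniform
samples are treated in~\cite{Barbe,Hall,Husler}, and general Poisson limit
theorems for functionals of a Poisson process can be found in~\cite{BSY,PS}.
None of these results is used below.
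\end{remark}

\section{The intensity of long gaps}\label{sec:mean}

For $x,z\in\R$ put
\[
  r=r(x)=\frac{b_t+x}{\lambda_t},\qquad
  s=s(z)=t\Bigl(1-\frac{z}{\log t}\Bigr),
\]
so that $X_i>x$ means $R_i>r(x)$, and $Z_i>z$ means $T_i<s(z)$. We fix $x$ and
take $t$ so large that $r>0$. Since $b_t\sim\a\log t$, the length $r$ is
negligible on the scale of~$z$:
\begin{equation}\label{eq:eps}
  \eps_t(x):=r(x)\,\frac{\log t}{t}\to0.
\end{equation}
On that scale, the intensity of the epochs which end a gap longer than $r$ will
turn out to be
\[
  f_t(x,z)=\frac{t}{\log t}\,\lambda_s\exp\Bigl(-\int_{s-r}^s\lambda_u\,\D u\Bigr)
  \quad\text{if }s>r,\qquad f_t(x,z)=0\quad\text{otherwise.}
\]

\begin{lemma}\label{lem:mean}
For all $x,z_0\in\R$,
\[
  \int_{z_0}^\infty\bigl|f_t(x,z)-\kappa\e^{-x-\kappa z}\bigr|\,\D z\to0.
\]
\end{lemma}

\begin{proof}
Let $\beta=b_t+x=\lambda_tr$. For $s>r$, let $\rho=\lambda_s/\lambda_t$ and let
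$\bar\rho$ be the average of $\lambda_u/\lambda_t$ over $u\in[s-r,s]$. By the
definition of $b_t$ we have $t\lambda_t/\log t=\kappa\e^{b_t}$, and so
\begin{equation}\label{eq:f}
  f_t(x,z)=\kappa\e^{-x}\,\rho\,\e^{-(\bar\rho-1)\beta}.
\end{equation}
Convexity of $y\mapsto(1-y)^{\a-1}$ on $(-\infty,1)$ and monotonicity of the
rate give
\[
  1+\frac{(1-\a)z}{\log t}\le\Bigl(1-\frac{z}{\log t}\Bigr)^{\a-1}
  =\rho\le\bar\rho\le\Bigl(1-\frac{z+\eps_t(x)}{\log t}\Bigr)^{\a-1}.
\]
For fixed $z$ it follows that $\rho\to1$ and $(\bar\rho-1)\log t\to(1-\a)z$. As
$\beta\sim\a\log t$, this shows that $f_t(x,z)\to\kappa\e^{-x-\kappa z}$.

Once $\beta>1$, the same inequalities and $\rho\le\e^{\rho-1}$ yield, for all
$z$ with $s>r$,
\[
  f_t(x,z)\le\kappa\e^{-x}\e^{-(\rho-1)(\beta-1)}\le\kappa\e^{-x}\e^{-\kappa_tz},
  \qquad\text{where }\kappa_t=\frac{(1-\a)(\beta-1)}{\log t}\to\kappa.
\]
For large $t$, then, $f_t(x,z)\le\kappa\e^{-x}(\e^{-\kappa z/2}+\e^{-2\kappa z})$
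for all $z$, and dominated convergence applies on $(z_0,\infty)$.
\end{proof}

\section{Factorial moments and the Poisson limit}\label{sec:poisson}

Let $\sum^{\ne}$ denote summation over $k$-tuples $(i_1,\dots,i_k)$ of distinct
indices, and regard $\mathcal N$ as the set of its epochs. Mecke's
formula~\cite[Thm.\ 4.4]{LP} states that for measurable $h\ge0$,
\begin{multline*}
  \E\sum\nolimits^{\ne}h(T_{i_1},\dots,T_{i_k};\mathcal N)\\
  =\int_{(0,\infty)^k}\E\,h\bigl(s_1,\dots,s_k;\mathcal N\cup\{s_1,\dots,s_k\}\bigr)
  \prod_{j=1}^k\lambda_{s_j}\,\D s_j.
\end{multline*}
We apply it to the factorial moments
\[
  m_t(\varphi_1,\dots,\varphi_k)
  =\E\sum\nolimits^{\ne}\varphi_1(P_{i_1})\cdots\varphi_k(P_{i_k}).
\]

\begin{lemma}\label{lem:moments}
Let $Q_j=(x_j,\infty]\times(z_j,\infty]$, $j=1,\dots,k$, be quadrants. Then
\[
  m_t(\ind_{Q_1},\dots,\ind_{Q_k})\to\prod_{j=1}^k\mu(Q_j)
  \qquad\text{and}\qquad
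  m_t(\ind_{Q_1},\dots,\ind_{Q_k})\le\prod_{j=1}^k\E\,\xi_t(Q_j),
\]
the inequality being valid whenever all $r(x_j)$ are positive.
\end{lemma}

\begin{proof}
Take distinct $s_1,\dots,s_k>0$ and consider the windows
$W_j=[s_j-r(x_j),s_j)$. In the configuration $\mathcal N\cup\{s_1,\dots,s_k\}$,
every $s_j$ ends a gap longer than $r(x_j)$ if and only if
\begin{enumerate}
\item[(i)] $s_j>r(x_j)$ for all $j$;
\item[(ii)] no window contains any of $s_1,\dots,s_k$;
\item[(iii)] no window contains an epoch of $\mathcal N$.
\end{enumerate}
Under (ii) the windows are disjoint, because $s_l<s_j$ forces
$s_l<s_j-r(x_j)$. Under (i) and (ii), the probability of (iii) is therefore
$\prod_j\exp(-\int_{W_j}\lambda_u\,\D u)$. Mecke's formula and the substitution
$s_j=s(w_j)$ now give
\begin{equation}\label{eq:exact}
  m_t(\ind_{Q_1},\dots,\ind_{Q_k})
  =\int_{z_1}^\infty\!\!\cdots\!\int_{z_k}^\infty
  \ind_{D_t}(w)\prod_{j=1}^kf_t(x_j,w_j)\,\D w_k\cdots\D w_1,
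\end{equation}
where $D_t=\{w:w_l-w_j\notin(0,\eps_t(x_j)]\text{ for all }j\ne l\}$
expresses~(ii).

For $k=1$ this reads $\E\,\xi_t(Q_1)=\int_{z_1}^\infty f_t(x_1,w)\,\D w$, so the
inequality follows by dropping $\ind_{D_t}$. By Lemma~\ref{lem:mean}, the
product in~\eqref{eq:exact} converges in $L^1$ to
$\prod_j\kappa\e^{-x_j-\kappa w_j}$, and $\ind_{D_t}\to1$ pointwise
by~\eqref{eq:eps}. This gives the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pp}]
Call a finite linear combination of indicators of quadrants a \emph{step
function}. The indicator of a finite union of rectangles is an example. Let
$\varphi$ be a step function with $0\le\varphi\le\ind_Q$ for some quadrant $Q$.
Only finitely many $P_i$ lie in $Q$, so we may multiply out the product
$\prod_i(1-\varphi(P_i))$. Since $m_t$ is linear in each argument,
Lemma~\ref{lem:moments} shows that the $k$th moment
$m_t(\varphi,\dots,\varphi)$ tends to $(\int\varphi\,\D\mu)^k$. It also shows
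that this moment is at most $(\mu(Q)+1)^k$ for $t\ge t_0$, with $t_0$ not
depending on $k$. We may thus take expectations and limits term by term:
\begin{equation}\label{eq:gf}
  \E\prod_i\bigl(1-\varphi(P_i)\bigr)
  =1+\sum_{k\ge1}\frac{(-1)^k}{k!}\,m_t(\underbrace{\varphi,\dots,\varphi}_{k})
  \to\exp\Bigl(-\int\varphi\,\D\mu\Bigr).
\end{equation}
The choice $\varphi=\ind_A$ gives $\Prob(\xi_t(A)=0)\to\e^{-\mu(A)}$.

Next, let $g\ge0$ be continuous with compact support in $(-\infty,\infty]^2$,
and let $Q$ be a quadrant containing the support. Then $1-\e^{-g}$ is a uniform
limit of step functions $0\le\varphi\le\ind_Q$. Changing $\varphi$ by at most
$\delta$ on $Q$, with values still in $[0,1]$, changes the two ends
of~\eqref{eq:gf} by at most $\delta\,\E\,\xi_t(Q)$ and $\delta\mu(Q)$. Hence
\[
  \E\exp\Bigl(-\int g\,\D\xi_t\Bigr)\to\exp\Bigl(-\int(1-\e^{-g})\,\D\mu\Bigr)
  =\E\exp\Bigl(-\int g\,\D\xi\Bigr).
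\]
Convergence of these Laplace functionals for all such $g$ is equivalent to
$\xi_t\convdistr\xi$; see~\cite[Props.\ 3.6 and 3.19]{Resnick}.
\end{proof}

\section{Regularly varying rates}\label{sec:rv}

Now let $\lambda_t=t^{\a-1}\ell(t)$, where $0<\a<1$ and $\ell$ is positive,
measurable and slowly varying, and where still $\Lambda(t)<\infty$. We use the
following standard facts~\cite[Secs.\ 1.3 and 1.5]{BGT}. First,
$\ell(t)=t^{\oh(1)}$, and $\lambda_u\sim\lambda_t$ whenever $u\sim t$. Second,
$\Lambda(t)\sim t\lambda_t/\a$ (Karamata's theorem). Third, for $K>1$ and
$\delta>0$ there is an $a$ such that
$\lambda_t/\lambda_u\le K(t/u)^{\a-1+\delta}$ for $t\ge u\ge a$ (Potter's
bound).

\subsection{The limit theorem}
Formula~\eqref{eq:f} shows that the rate matters to relative accuracy
$1/\log t$ over distances of order $t/\log t$. This suggests the following
assumption.

\begin{condition}\label{cond}
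Uniformly in $t\le u\le t(1+1/\log t)$, we have
\[
  \log\ell(u)-\log\ell(t)=\oh(1/\log t).
\]
\end{condition}

\begin{theorem}\label{thm:rv}
Under Condition~\ref{cond}, the conclusions of Theorems~\ref{thm:main}
and~\ref{thm:pp} hold for any
\[
  b_t=\log\Lambda(t)-\log\log t-\log(1-\a)+\oh(1).
\]
\end{theorem}

\begin{proof}
We still have $\beta\sim\a\log t$ and~\eqref{eq:eps}. By Karamata's theorem,
\eqref{eq:f} holds with the constant $\kappa$ replaced by $\kappa+\oh(1)$.
Section~\ref{sec:poisson} and the deduction of Theorem~\ref{thm:main} rely on
the form of the rate only through~\eqref{eq:eps} and Lemma~\ref{lem:mean}, so
it suffices to prove that lemma again. We split the integral at
$z=\frac12\log t$, that is, at $s=t/2$.

A point $u=t\e^{-w/\log t}$ of $[t/4,2t]$ can be joined to $t$ in at most
$2|w|+1$ steps, each of ratio at most $\e^{1/(2\log t)}$. For large $t$,
Condition~\ref{cond} applies to every step. Hence, uniformly in such $u$,
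\begin{equation}\label{eq:chain}
  \log t\cdot\log(\lambda_u/\lambda_t)=(1-\a)w+\oh(1)(1+|w|).
\end{equation}
For $z_0<z\le\frac12\log t$ and large $t$, the window $[s-r,s]$ lies in
$[t/4,2t]$, and its points have $w\ge z$ because $s\le t\e^{-z/\log t}$. If $z$
is fixed, then $w\to z$ uniformly on the window by~\eqref{eq:eps}. So
\eqref{eq:chain} gives $\rho\to1$ and $(\bar\rho-1)\log t\to(1-\a)z$, and the
pointwise limit of $f_t$ is as before. On the whole range
$z_0<z\le\frac12\log t$, we obtain from~\eqref{eq:chain} and $y-1\ge\log y$ that
\[
  \rho\le C,\qquad (\bar\rho-1)\log t\ge\tfrac12(1-\a)(z-z_0)-C,
\]
with $C$ not depending on $z$ or on large $t$. Thus $f_t(x,z)$ is bounded there
by a constant times $\e^{-\kappa z/4}$, and dominated convergence settles this
part.

By Potter's bound, there are $\theta>1$ and $a$ such that
$\lambda_u\ge\theta\lambda_t$ for $a\le u\le t/2$. For $r<s<t/2$, the integral
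of the rate over $[s-r,s]$ is then at least
$\theta\lambda_t(r-a)=\theta\beta-\oh(1)$. Consequently,
\[
  \int_{\frac12\log t}^\infty f_t(x,z)\,\D z
  \le\Lambda(t)\,\e^{-\theta\beta+\oh(1)}=t^{\a(1-\theta)+\oh(1)}\to0.
\]
The integral of $\kappa\e^{-x-\kappa z}$ over the same range also tends to
zero.
\end{proof}

\subsection{Comparison with the earlier condition}
The extension in~\cite[Thm.\ 4.7]{AIS} is formulated through the function
$\tilde\ell$ defined by $1/\lambda_t=\Lambda(t)^\gamma\,\tilde\ell(\Lambda(t))$,
where $\gamma=(1-\a)/\a$. It assumes that, as $y\to\infty$,
\begin{equation}\label{eq:AIS}
  \frac{\tilde\ell\bigl((1+\epsilon(y))y\bigr)}{\tilde\ell(y)}=1+\oh(1/\log y)
  \qquad\text{whenever }0<\epsilon(y)\to0.
\end{equation}
Part (a) below shows that Theorem~\ref{thm:rv} contains that result.

\begin{proposition}\label{prop:cond}
Each of the following implies Condition~\ref{cond}:
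\begin{enumerate}
\item[(a)] assumption~\eqref{eq:AIS};
\item[(b)] $\ell$ is eventually differentiable and $t\ell'(t)/\ell(t)\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Take any strictly increasing $t_n\to\infty$ and $u_n=t_n(1+\eta_n)$ with
$0<\eta_n\le1/\log t_n$. Then
\[
  \Lambda(u_n)-\Lambda(t_n)\sim\eta_nt_n\lambda_{t_n}\sim\a\eta_n\Lambda(t_n).
\]
Use~\eqref{eq:AIS} with a function $\epsilon$ that equals
$\Lambda(u_n)/\Lambda(t_n)-1$ at the points $\Lambda(t_n)$. Since
$\log\Lambda(t)\sim\a\log t$, we get
\[
  \log(\lambda_{u_n}/\lambda_{t_n})=-\gamma\a\eta_n+\oh(1/\log t_n)
  =(\a-1)\log(u_n/t_n)+\oh(1/\log t_n).
\]
That is, $\log\ell(u_n)-\log\ell(t_n)=\oh(1/\log t_n)$, as required.

(b) Apply the mean value theorem to $y\mapsto\log\ell(\e^y)$.
\end{proof}

The differentiability criterion in~\cite[Prop.\ 4.9]{AIS} asks for
$t\ell'(t)/\ell(t)=\Oh(1/\log t)$, and $\ell(t)=\exp\{(\log\log t)^2\}$ is given
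there as a function that violates it. This function satisfies~(b), and so does
$\exp\{(\log t)^c\}$ for $0<c<1$.

On the other hand, $\oh$ cannot be replaced by $\Oh$ in Condition~\ref{cond}.
Let $\ell(n)=1+1/\log n$ at the integers $n\ge2$, and $\ell=1$ elsewhere. The
process is then that of Theorem~\ref{thm:main} with $\lambda_1=1$, but
$\lambda_nL_n-b_n\convdistr G+\a$ along the integers.

\end{document}
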